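\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\fd}{\mathfrak d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Necessary and sufficient spectral conditions for space-time almost
periodicity of the defocusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets $E$ for which every reflectionless initial datum with
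Dirac spectrum $E$ generates a solution of the defocusing nonlinear
Schr\"odinger equation that is almost periodic in space and time. This
happens if and only if the gaps have finite total length, $\C\setminus E$ is
a Dirichlet regular Widom domain with the direct Cauchy theorem, and a
weighted Green potential has summable gap maxima. Spatial almost periodicity
of all the data already forces these conditions. No gap moment of positive
order and no arithmetic assumption on the frequencies is involved. The
solution is unique among all bounded weak solutions. A gap moment of order
$k$ yields the first $2k+2$ flows of the hierarchy.
\end{abstract}

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tq=-\tfrac12\partial_x^2q+|q|^2q,\qquad x\in\R,
\end{equation}
and its hierarchy, for reflectionless initial data. For suitable Dirac spectra
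$E$, all such data generate solutions of the form
\[
q(t,x)=F(\theta+x\alpha+t\beta),
\]
where $F$ is continuous on a torus with one coordinate for each gap. These
solutions are Bohr almost periodic on $\R^2$. We find exactly which sets $E$
are suitable.

The problem goes back to Deift's question \cite{Deift} whether almost periodic
data for KdV evolve almost periodically in time. For unrestricted data, almost
periodicity can fail in space for KdV \cite{CKV} and in time for \eqref{nls}
\cite{Z2}. The positive results for \eqref{nls} rest on hypotheses about $E$.
Fillman, Li, Luki\'c, and Zhou \cite{FLLZ} assumed Craig-type conditions. The
strongest result so far, and the starting point of this paper, is due to
Zhang \cite{Z1}. It gives the first $m$ flows under three conditions on
$\C\setminus E$ and a gap moment of order $m$. We use the notation of that
paper.

Let $\varnothing\ne\cJ\subset\mathbb Z_+$, and let
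$I_j=[l_j,r_j]=[c_j-a_j,c_j+a_j]$, $j\in\cJ$, be pairwise disjoint intervals
with $a_j>0$. Put
\[
G=\bigcup_jI_j^\circ,\quad E=\R\setminus G,\quad \Omega=\C\setminus E,\quad
S_k=\sum_ja_j(1+|c_j|)^k,\quad \Theta=\prod_j\R/2\pi\mathbb Z .
\]
Thus $E$ has no isolated points. When $S_0<\infty$, let $g=g_\Omega$ be the
Green function of $\Omega$ and set
\[
\cK_\Omega f(z)=\frac1\pi\int_Gg(z,s)f(s)\,ds,\qquad M(z)=|\Im z|+\cK_\Omega1(z),
\]
\[
\omega(s)=(1+s^2)^{-1/2},\qquad v_\omega=\cK_\Omega\omega,\qquad
\cP_1(E)=\sum_j\sup_{I_j^\circ}v_\omega .
\]
The domain is \emph{Dirichlet regular} if $g(\cdot,i)$ tends to zero at every
boundary point, including $\infty$. It is a \emph{Widom domain} if
$\sum_j\sup_{I_j^\circ}g(\cdot,i)<\infty$. The Smirnov class $\cN_+(\Omega)$
consists of the holomorphic functions whose lift to the disk is a bounded
function divided by a bounded outer function. We write $H_\pm(s)=H(s\pm i0)$
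and fix $\xi_*\in G$.

\begin{definition}
The \emph{direct Cauchy theorem} (DCT) holds in $\Omega$ if
\[
H(z)-H(\xi_*)=\frac1{2\pi i}\int_E(H_+-H_-)
\Bigl(\frac1{s-z}-\frac1{s-\xi_*}\Bigr)ds\qquad(z\in\Omega)
\]
for all $H\in\cN_+(\Omega)$ with $H_\pm/(s-\xi_*)^2\in L^1(E)$.
\end{definition}

For $q\in L^1_{\rm loc}(\R)$ let
\[
D_q=iJ\partial_x+Q,\qquad J=\operatorname{diag}(1,-1),\qquad
Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.
\]
The equation $D_qf=zf$ reads $f_x=Uf$ with $U=-izJ+iJQ$. For $z\in\C_+$ let
$f_L,f_R$ be its solutions that are square integrable at $-\infty,+\infty$.
Put $m_L=f_{L,2}/f_{L,1}$ and $m_R=f_{R,1}/f_{R,2}$, evaluated at $x=0$ unless
another point is named. The class $\cR(E)$ consists of all $q$ with
$\sigma(D_q)=E$ and
\begin{equation}\label{refl}
m_L(s+i0)=\overline{m_R(s+i0)}\qquad\text{for a.e. }s\in E .
\end{equation}
It is nonempty if $S_0<\infty$ (Lemma~\ref{l1}).

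Define $\mathsf R=J+\sum_{n\ge1}\mathsf R_nz^{-n}$ by
$\mathsf R_x=[U,\mathsf R]$ and $\mathsf R^2=I$. The $r$th flow is
\[
\partial_{t_r}q=\mathcal X_r(q):=2i(\mathsf R_{r+1})_{12}.
\]
It is the compatibility condition of $f_x=Uf$ and $f_{t_r}=V_rf$, where
$V_r=-i\sum_{n\le r}z^{r-n}\mathsf R_n$ and $\mathsf R_0=J$. The case $r=2$ is
\eqref{nls}. Since $\mathcal X_r$ is odd in $q$ and homogeneous of weight
$r+1$, each nonlinear monomial in it carries at most $r-2$ derivatives. For
$r\le2k+2$, integration by parts therefore writes $\mathcal X_r$ as a sum of
derivatives of monomials whose factors have order at most $k$. So
$\mathcal X_r$ extends continuously to a map from $C^k(\R)$ to distributions,
and \emph{weak solutions} are understood in this sense. For \eqref{nls} we
also admit bounded measurable solutions, taken weak$^*$ continuous in $t$.
Almost periodic always means Bohr almost periodic.

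\begin{theorem}\label{t1}
Suppose that $\cR(E)\neq\varnothing$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every $q_0\in\cR(E)$ is almost periodic.
\item[\rm(ii)] Every $q_0\in\cR(E)$ is the initial value of a weak solution of
\eqref{nls} that is almost periodic in $(t,x)\in\R^2$.
\item[\rm(iii)] $S_0<\infty$, $\cP_1(E)<\infty$, and $\Omega$ is a Dirichlet
regular Widom domain with DCT.
\end{enumerate}
The solution in {\rm(ii)} is the only bounded weak solution with datum $q_0$
on any strip $[-T,T]\times\R$.
\end{theorem}

\begin{theorem}\label{t2}
Assume {\rm(iii)}. There is a homeomorphism $\cA:\cR(E)\to\Theta$, for the
topology of locally uniform convergence, with the following properties. Put
$F(\theta)=(\cA^{-1}\theta)(0)$.
\begin{enumerate}
\item[\rm(a)] Let $m\ge2$ and
\begin{equation}\label{mom}
\int_GM(s)|s|^{m-2}\,ds<\infty ,
\end{equation}
which is automatic for $m=2$. There are
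$\alpha,\beta^{(2)},\dots,\beta^{(m)}\in\R^{\cJ}$, depending only on $E$, such
that for every $q_0\in\cR(E)$ the almost periodic function
\[
q(\mathbf t,x)=F\Bigl(\cA(q_0)+x\alpha+\sum_{r=2}^mt_r\beta^{(r)}\Bigr)
\]
equals $q_0$ at $\mathbf t=0$ and is a locally uniform limit of finite-gap
solutions of the flows $2,\dots,m$.
\item[\rm(b)] Let $S_k<\infty$ for an integer $k\ge0$, and let
$2\le m\le2k+2$. Then \eqref{mom} holds and $q$ is a weak solution of the flows
$2,\dots,m$. The derivatives
$\partial_x^n\partial_{t_2}^{\ell_2}\cdots\partial_{t_m}^{\ell_m}q$ with
$n+\sum_rr\ell_r\le k$ exist and are almost periodic.
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{Z1} assumes (iii) together with $S_m<\infty$. Its existence
and almost periodicity assertions are the case $k=m$ of
Theorem~\ref{t2}(b). For \eqref{nls} we lower the moment from $S_2$ to $S_0$,
remove the derivative bound from the uniqueness class, and show that all the
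remaining hypotheses are necessary. In particular, if all data in $\cR(E)$ are
almost periodic in space, then all of them evolve almost periodically in
time.

A homogeneous set with $S_0<\infty$ satisfies (iii) by
\cite[Theorem~2]{Z1}. Thus for homogeneous $E$ with $\cR(E)\ne\varnothing$,
statement (ii) is equivalent to $S_0<\infty$. The gaps with $c_j=j$ and
$a_j=j^{-2}/4$, $j\ge1$, give an example with $S_1=\infty$. For the flows of
order $r\ge3$ we do not claim that our moment conditions are optimal, nor that
weak solutions are unique.

The necessity proofs use the double commutation transformation
\cite{GST,Teschl}, which can move an eigenvalue from one half-line to the
other. If $S_0=\infty$, infinitely many such moves produce an unbounded
potential. If $\cP_1(E)=\infty$, they make a Pr\"ufer angle deviate without
bound from linear motion, which almost periodicity forbids. For DCT we show
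that a suitable infinite product of the transformations identifies any two
potentials with the same phases, while moving them very little on average over
an invariant measure. Two such potentials cannot both be almost periodic.

The phase map $\cA$ is a version of the Abel map of Sodin and Yuditskii
\cite{SY}, and we use their canonical products. The extremal potentials of
Section~4 correspond to the largest Hardy spaces of Volberg and Yuditskii
\cite{VY}. The use of tails of the Widom product comes from the theory of
Hayashi and Hasumi \cite{Hasumi}. From \cite{Z1} we take the quantity $\cP_1$,
the formula for the frequencies, and the idea of proving uniqueness by a
Phragm\'en--Lindel\"of argument for time transfer matrices.

We turn to other earlier work. Volberg and Yuditskii \cite{VY} showed that
failure of DCT destroys almost periodicity of reflectionless Jacobi matrices.
They assume the Widom condition, absolute continuity of all reflectionless
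measures, and rationally independent frequencies. See \cite{DY,DELL} for
Schr\"odinger and Dirac operators, and \cite{DLS} for Weyl almost periodicity
without DCT. We know of no earlier result that derives the Widom condition
from almost periodicity. Bessonov, Luki\'c, and Yuditskii \cite{BLY} obtained
almost periodic Dirac potentials for Widom sets with DCT and $S_0<\infty$.
Their equation admits a scalar potential, and the gauge transformation that
removes it need not preserve almost periodicity. For time almost periodicity
of KdV and mKdV see \cite{BDGL,EVY,LL}. Global well-posedness of \eqref{nls}
without decay is proved in \cite{KWXZ} and, in $M^{\infty,1}$, in
\cite{Klaus}. Our uniqueness result, Lemma~\ref{l12}, holds for arbitrary
bounded solutions and is the NLS counterpart of the theorem of Chapouto,
Killip, and Vi\c san \cite{CKV}.

Section~2 collects the spectral and potential theoretic tools. Section~3
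proves that $S_0$ and $\cP_1(E)$ must be finite. Section~4 constructs $\cA$
and treats DCT. Section~5 proves uniqueness and both theorems.

\section{Reflectionless potentials and Green integrals}

\subsection{The reflectionless class}
We use the following facts of Weyl theory \cite{CG,FLLZ}. The functions
$m_L,m_R$ map $\C_+$ into the unit disk and together determine $q$. They tend
to zero as $z=iy\to i\infty$, locally uniformly in the base point. They
converge if the potentials converge in $L^1_{\rm loc}$ or weak$^*$ in
$L^\infty$. Integration of the Riccati equations
\begin{equation}\label{ric}
\partial_xm_L=2izm_L-i\bar q-iqm_L^2,\qquad
\partial_xm_R=-2izm_R+iq+i\bar qm_R^2
\end{equation}
gives $|m_L|,|m_R|\le\|q\|_\infty/\Im z$ for bounded $q$. At every Lebesgue
point of any $q$ it gives
\begin{equation}\label{asy}
2iy\,m_L(x,iy)\to\overline{q(x)},\qquad 2iy\,m_R(x,iy)\to q(x).
\end{equation}

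Introduce the Herglotz functions
\[
h_L=i\frac{1+m_L}{1-m_L},\quad h_R=i\frac{1+m_R}{1-m_R},\quad
\Gamma=\frac{-2}{h_L+h_R}=i\frac{(1-m_L)(1-m_R)}{1-m_Lm_R},
\]
extended to $\C_-$ by Schwarz reflection. In the \emph{real coordinates}
$(f_1-f_2,\,i(f_1+f_2))$ the Weyl solutions at $0$ are multiples of $(1,h_L)$
and $(1,-h_R)$. Condition \eqref{refl} becomes $h_R=-\overline{h_L}$ and
implies $\arg\Gamma_+=\pi/2$ a.e.\ on $E$. It is invariant under translation,
under $q\mapsto e^{i\beta}q$, and under the reflection
$q^*(x)=\overline{q(-x)}$, which exchanges $h_L$ and $h_R$.

The complement of the essential spectrum in $\R$ is the largest open set
across which both $h_L$ and $h_R$ are meromorphic. A point of that set is an
eigenvalue exactly when the two Weyl directions coincide. If
$\sigma(D_q)\subset E$, then $\Gamma$ is holomorphic in $\Omega$ and increasing
on each gap. Let $\nu_j$ be its zero in $I_j^\circ$. If there is none, put
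$\nu_j=l_j$ when $\Gamma>0$ on the gap and $\nu_j=r_j$ when $\Gamma<0$. The
interior $\nu_j$ are precisely the poles of $h_L$ and $h_R$ in $G$, and each is
a pole of only one of them. Put $\epsilon_j=1$ for a pole of $h_L$ and
$\epsilon_j=-1$ otherwise.

Let $E_N,\Omega_N$ be the sets obtained by keeping only the gaps with $j\le N$.
We need these classical facts about finite-gap potentials
\cite{BBEIM,GH,RZ}; see also \cite[Section~3]{Z1}. The elements of $\cR(E_N)$
are smooth with bounded derivatives, and their Weyl functions are holomorphic
at $\infty$. Every choice of points $\nu_j\in I_j$, $j\le N$, occurs. The flows
of the hierarchy exist globally on $\cR(E_N)$ and commute, and $f_{t_r}=V_rf$
carries Weyl solutions to Weyl solutions.

Let $\mathcal B$ be the set of all $q\in L^1_{\rm loc}$ satisfying
\eqref{refl}, and let $\cR_0(E)=\{q\in\mathcal B:\sigma(D_q)\subset E\}$. Note
that $\cR(E_N)\subset\mathcal B$.

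\begin{lemma}\label{l1}
Suppose that $S_0<\infty$.
\begin{enumerate}
\item[\rm(a)] The elements of $\mathcal B$ are continuous and bounded by $S_0$,
and $\mathcal B$ is compact under locally uniform convergence.
\item[\rm(b)] Let $q_n\to q$, where either $q_n\in\cR_0(E)$, or
$q_n\in\cR(E_{N_n})$ with $N_n\to\infty$. Then $q\in\cR_0(E)$, and $m_L,m_R$
converge uniformly near each point of $\C_+\cup G$. Each $\nu_j$ converges, and
so does $\epsilon_j$ if $\nu_j(q)\in I_j^\circ$.
\item[\rm(c)] For any $s_j\in I_j^\circ$, the set
$\{q\in\cR_0(E):\nu_j=s_j\text{ for all }j\}$ is a nonempty compact subset of
$\cR(E)$.
\item[\rm(d)] If $S_k<\infty$, there are $P_0,\dots,P_k\in C(\mathcal B)$ with
$q^{(n)}(0)=P_n(q)$ for all $N$ and all $q\in\cR(E_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\xi=\pi^{-1}\arg\Gamma_+-\frac12$, so that $|\xi|\le\frac12$ and
$\xi=0$ a.e.\ on $E$. The exponential representation of $\Gamma$ and
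\eqref{asy} give the trace formula
\begin{equation}\label{trace}
\log\frac{\Gamma(x,z)}i=\int_G\frac{\xi(x,s)}{s-z}\,ds,\qquad
\Re q(x)=\int_G\xi(x,s)\,ds\quad\text{a.e.}
\end{equation}
Since $|G|=2S_0$, the last integral is bounded by $S_0$. It depends
continuously on $\Gamma$, because convergence of $\Gamma$ implies weak$^*$
convergence of $\xi$. Applying this to all $e^{i\beta}q$ shows that $q$ is
continuous and $|q|\le S_0$.

Now let $q_n\in\mathcal B$ converge weak$^*$ to $q$. The boundary values of the
Weyl functions converge weak$^*$, so $q\in\mathcal B$. If $x_n\to x$, then
$q_n(\cdot+x_n)\to q(\cdot+x)$ weak$^*$, and \eqref{trace} gives
$q_n(x_n)\to q(x)$. This proves compactness.

(b) Strong resolvent convergence gives $\sigma(D_q)\subset E$. The Green matrix
\[
\mathcal G=\frac i{2(1-m_Lm_R)}
\begin{pmatrix}1+m_Lm_R&2m_R\\2m_L&1+m_Lm_R\end{pmatrix}
\]
is a Herglotz function whose measure is carried by the spectrum. Hence it
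converges locally uniformly in $\Omega$. As $\mathcal G_{11}$ is real on $G$,
the function $(1-m_Lm_R)^{-1}=\frac12-i\mathcal G_{11}$ does not vanish there.
So $m_L$ and $m_R$ converge across the gaps, and the rest follows.

(c) The set is compact and nonempty by (a), (b), and finite-gap approximation.
Suppose that an open interval in the resolvent set of one of its elements
meets $E$. There $\Gamma$ is real and increasing, so the interval meets $E$ in
a null set. It then contains infinitely many gaps, and hence infinitely many
zeros of $\Gamma$. This is impossible.

(d) For finite-gap $q$, expand both sides of the first formula in
\eqref{trace} at infinity, using \eqref{ric}. This gives
\[
\int_G\xi(0,s)s^n\,ds=2^{-n}\Re\bigl(i^nq^{(n)}(0)\bigr)+\dots,
\]
where the dots denote a universal polynomial in the lower derivatives of $q$
and $\bar q$. For $n\le k$ the left side is continuous on $\mathcal B$, because
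$s^n\in L^1(G)$. Apply this to $q$ and $iq$ and use induction.
\end{proof}

\subsection{Double commutation}
For real $\lambda$ and a solution with $f_2=\bar f_1$, the Pr\"ufer angle
defined by $e^{i\varphi}=f_2/f_1$ satisfies
\begin{equation}\label{pruf}
\partial_x\varphi=2\lambda-2\Re(qe^{i\varphi}).
\end{equation}
Let $q\in\cR_0(E)$ be bounded and let $\lambda\in G$. Choose the right Weyl
solution in the form $\psi=(\psi_1,\bar\psi_1)^T$, denote its angle by
$\tau(x,\lambda)$, and put
\[
\mathsf n(x)=\int_x^\infty|\psi_1|^2,\qquad
p(x,\lambda)=\frac{|\psi_1(x)|^2}{\mathsf n(x)} .
\]
The Lagrange identity gives $\partial_\lambda\tau=-2/p$. On the gaps
$h_R=\cot(\tau/2)$. So $\lambda$ is a pole of $h_R$ exactly when
$\tau(0,\lambda)\in2\pi\mathbb Z$, and its mass is then $p(0,\lambda)$. We have
$|\partial_x\log|\psi_1|^2|\le2\|q\|_\infty$ and
$\partial_x\log p=\partial_x\log|\psi_1|^2+p$. Hence
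\begin{equation}\label{pb}
0<p\le2\|q\|_\infty,\qquad|\partial_x\log p|\le4\|q\|_\infty .
\end{equation}
Define
\[
T_\lambda q=q-\frac{i\psi_1^2}{\mathsf n},\qquad
\Lambda(x,z)=I+\frac{i\,\psi\psi^*J}{2(z-\lambda)\,\mathsf n}.
\]
The map $T_\lambda$ commutes with translations.

\begin{lemma}\label{l2}
If $q\in\cR(E)$ is bounded, then $T_\lambda q$ is a bounded element of
$\cR(E)$. For $z\ne\lambda$, the matrix $\Lambda$ carries the solutions for $q$
to those for $T_\lambda q$, and Weyl solutions to Weyl solutions. If $\lambda$
is a pole of $h_R$ of mass $w$, then $T_\lambda$ acts by
\begin{equation}\label{flip}
h_L\mapsto h_L+\frac w{\lambda-z},\qquad h_R\mapsto h_R-\frac w{\lambda-z},
\qquad q(0)\mapsto q(0)-iw .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde U$ correspond to $T_\lambda q$. Then $\widetilde U-U$ is the
off-diagonal part of $\psi\psi^*/\mathsf n$. Therefore
$(\psi/\mathsf n)_x=\widetilde U(\lambda)\psi/\mathsf n$. Together with
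$(\psi^*J)_x=-\psi^*JU(\lambda)$, this gives
$\Lambda_x=\widetilde U\Lambda-\Lambda U$.

Since $\psi^*J\psi=0$, we have $\det\Lambda=1$. By \eqref{pb}, $\Lambda$ and
$\Lambda^{-1}$ are bounded in $x$, so Weyl solutions are preserved. The matrix
$\Lambda$ is rational in $z$ and lies in $SU(1,1)$ for real $z\ne\lambda$.
Hence \eqref{refl} and the essential spectrum $E$ are preserved, and no
eigenvalue appears in $G\setminus\{\lambda\}$. At $\lambda$, the solution
$\psi/\mathsf n$ satisfies $|\psi_1/\mathsf n|^2=(1/\mathsf n)_x$. It is square
integrable at $-\infty$ but not at $+\infty$, so $\lambda$ is not an eigenvalue
either.

If $\psi(0)=(1,1)^T$, then $\Lambda(0,z)$ fixes $f_1-f_2$ and adds
$w(f_1-f_2)/(\lambda-z)$ to $i(f_1+f_2)$. This gives \eqref{flip}.
\end{proof}

We call the operation \eqref{flip} a \emph{flip}. It leaves $\Gamma$, the other
poles, and their masses unchanged.

\subsection{Green integrals and frequencies}
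In this subsection $S_0<\infty$. We use standard potential theory
\cite{Ransford}. In particular $g_{\Omega_N}\uparrow g$, and for $t\in G$ the
function $g(\cdot,t)$ is, in each half-plane, the Poisson integral of its
values on $G$. The function $M$ is positive and harmonic in $\Omega$.

Let $\mathbb E$ be the expectation for a translation invariant probability
measure on $\cR_0(E)$. Its Lyapunov exponent is
\[
\gamma(z)=-\mathbb E\log\bigl(\|f_R(1,z)\|/\|f_R(0,z)\|\bigr),\qquad z\in\Omega.
\]

\begin{lemma}\label{l3}
We have $M\le\gamma\le|\Im z|+S_0$ and
$\mathbb E\,p(0,\lambda)=2\gamma(\lambda)$ for $\lambda\in G$. In particular,
$\cK_\Omega1\le S_0$.
\end{lemma}

\begin{proof}
Near each point of $\C_+\cup G$, the function $m_R$ is holomorphic and bounded
uniformly on $\cR_0(E)$. Since $\partial_x\log f_{R,2}=iz-i\bar qm_R$,
stationarity gives
\[
\gamma(z)=\Im\bigl(z-\mathbb E\,\overline{q(0)}\,m_R(z)\bigr)
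\]
there. Also $\gamma(\bar z)=\gamma(z)$. So $\gamma$ is harmonic in $\Omega$ and
$\gamma\le|\Im z|+S_0$.

For $y=\Im z>0$ we have $\partial_x(|f_2|^2-|f_1|^2)=-2y\|f\|^2$, whence
$\gamma\ge y$. Thus $\gamma-|\Im z|$ is nonnegative and superharmonic in
$\Omega$, with Laplacian $-2\,ds$ on $G$. By the Riesz decomposition it
dominates $\cK_\Omega1$.

By Lemma~\ref{l1}(b), $\log p(0,\lambda)$ is continuous on $\cR_0(E)$. Averaging
$\partial_x\log p=\partial_x\log|\psi_1|^2+p$ gives $\mathbb Ep=2\gamma$. The
last assertion follows because invariant measures exist by compactness.
\end{proof}

\begin{lemma}\label{l4}
\begin{enumerate}
\item[\rm(a)] $v_\omega(s)$ is comparable to $M(s)/(1+|s|)$, uniformly on $G$.
\item[\rm(b)] If $\cP_1(E)<\infty$, then $\Omega$ is a Dirichlet regular Widom
domain.
\item[\rm(c)] If $S_k<\infty$, then $\int_GM(s)|s|^{2k}ds<\infty$.
\end{enumerate}
\end{lemma}

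\begin{proof}
The inequalities below have constants independent of $N$. By monotone
convergence it suffices to prove them for finitely many gaps.

Let $B$ be the open square with center $s\in G$ and half-side $\rho$. Let $h$
be harmonic in $B\cap\Omega$, with $0\le h\le A$ and $h=0$ on $B\cap E$. The
function $(x-s)^2-y^2+2\rho M(x+iy)$ is harmonic in $\Omega$, nonnegative in
$B$, and at least $\rho^2$ on $\partial B$. The maximum principle gives
\begin{equation}\label{sq}
h(s)\le2AM(s)/\rho .
\end{equation}

(a) Split the integral $v_\omega(s)$ at $|t-s|=\rho=(1+|s|)/2$. The near part
is at most $CM(s)/(1+|s|)$. So is the far part, by \eqref{sq} with $A=S_0$.
Splitting $\cK_\Omega1$ in the same way, with $\rho=4S_0+1+|s|$, gives
$M(s)\le C(1+|s|)v_\omega(s)+M(s)/2$.

(b) Write $g=g(\cdot,i)$. Taking $\rho=(1+|s|)/4$ in \eqref{sq} gives
$g(s)\le CM(s)/(1+|s|)$. The Widom condition follows from (a). The Poisson
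formula gives regularity at $\infty$.

The upper regularization $g^*$ of $g$ is subharmonic in $\C\setminus\{i\}$. By
the Poisson formula, $g^*(s)\le\limsup_{t\to s}g(t)\mathbf 1_G(t)$ for real
$s$. Given $e\in E$, choose a side of $e$ on which no gap ends at $e$. Since
$\sup_{I_j^\circ}g\to0$, we have $g^*(s)\to0$ as $s\to e$ from that side. A
segment is not thin at its endpoint, so $g^*(e)=0$.

(c) Let $|s|\ge8S_0$ and $\rho=|s|/2$. Let $\Omega'$ keep only the gaps that
meet $B$. Then \eqref{sq} applies to $h=\cK_\Omega1-\cK_{\Omega'}1$ and gives
$M(s)\le2\cK_{\Omega'}1(s)$. By Lemma~\ref{l3} for $\Omega'$, this is at most
twice the sum of the $a_j$ over the retained gaps. Hence
$M(s)\le CS_k|s|^{-k}$. Finally, $|s|^k\in L^1(G)$.
\end{proof}

Assume \eqref{mom}. Following \cite{Z1}, for $1\le r\le m$ and $z\in\C_+$ put
\[
\Phi_r(z)=z^r+\frac1\pi\int_G\frac{v_r(s)}{s-z}\,ds,\qquad
v_r=\cK_\Omega(rs^{r-1}).
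\]
The integral converges, since Lemma~\ref{l4}(a) and the symmetry of $g$ give
\[
\int_G\omega\,\cK_\Omega(|s|^{r-1})=\int_G|s|^{r-1}v_\omega<\infty .
\]
The function $\Im\Phi_r=\Im z^r+v_r$, extended evenly to $\C_-$, is harmonic in
$\Omega$. Hence $2\Re\Phi_{r,+}$ is a constant $\beta_j^{(r)}$ on $I_j^\circ$.
We write $\alpha=\beta^{(1)}$ and note that $\Im\Phi_1=M$.

The corresponding functions $\Phi_{r,N}$ for $E_N$ converge to $\Phi_r$ in
$\C_+$ by dominated convergence. Their imaginary parts are locally bounded in
$\Omega$, uniformly in $N$. So they also converge across each gap, and
\begin{equation}\label{freq}
\beta^{(r)}_{j,N}\to\beta^{(r)}_j\qquad(N\to\infty).
\end{equation}

\section{Necessity of the summability conditions}

\subsection{The total gap length}

\begin{lemma}\label{l5}
If $S_0=\infty$ and $\cR(E)\ne\varnothing$, then $\cR(E)$ contains a potential
that is not essentially bounded.
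\end{lemma}

\begin{proof}
We may start from a bounded $q\in\cR(E)$. Let $\Sigma(x,\beta)$ be the sum of
$p(x,\lambda)$ over all $\lambda\in G$ with
$\tau(x,\lambda)\equiv\beta\pmod{2\pi}$. Since $\partial_\lambda\tau=-2/p<0$,
the function $\Sigma$ is lower semicontinuous. For an interval $B$ and an arc
$B'$, a change of variables gives
\[
\int_B\int_{B'}\Sigma\,d\beta\,dx
=2\int_G\bigl|\{x\in B:\tau(x,\lambda)\in B'\}\bigr|\,d\lambda .
\]
By \eqref{pruf}, the integrand on the right tends to $|B||B'|/2\pi$ as
$|\lambda|\to\infty$. So the integral is infinite, and every set
$\{\Sigma>n\}$ is open and dense. By Baire's theorem $\Sigma=\infty$ at some
point.

After a translation and a rotation of $q$, we may therefore assume that the
poles $\lambda_j\in G$ of $h_R$ have masses $w_j$ with $\sum w_j=\infty$. The
poles in any bounded set have finite total mass. For a bounded potential, the
Riemann--Lebesgue lemma shows that the transfer matrix is
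$e^{-i\lambda xJ}+o(1)$ as $\lambda\to\pm\infty$, locally uniformly in $x$. In
particular $w_j=1/\mathsf n(0)\to0$ as $|\lambda_j|\to\infty$, where
$\psi(0)=(1,1)^T$.

We define bounded potentials $q_0=q,q_1,\dots$ in $\cR(E)$ inductively. Given
$q_{k-1}$, choose a finite set $J_k$ of poles, so far out that:
\begin{itemize}
\item $w_j\le1/k$ for $j\in J_k$, and $1/k\le\sum_{J_k}w_j\le2/k$;
\item these $|\lambda_j|$ exceed $2^k$ plus the modulus of every pole used
before;
\item at these $\lambda_j$, the transfer matrix of $q_{k-1}$ is within $1/k$ of
$e^{-i\lambda_jxJ}$ on $[-k,k]$.
\end{itemize}
Let $q_k$ be obtained from $q_{k-1}$ by flipping the poles in $J_k$ one after
another.

Fix $\ell$, let $k$ be large, and work on $[-\ell,\ell]$. Suppose that the
current potential is within $4/k$ of $q_{k-1}$. For the next flip, Gronwall's
inequality gives $\psi_1=e^{-i\lambda_jx}+O_\ell(1/k)$, and so
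$\mathsf n=1/w_j+O_\ell(1)$. This flip changes the potential by
$-iw_j(e^{-2i\lambda_jx}+O_\ell(1/k))$, which has modulus at most $2w_j$. The
supposition therefore persists through all of $J_k$, and
\[
q_k-q_{k-1}=-iu_k+O_\ell(k^{-2}),\qquad
u_k=\sum_{j\in J_k}w_je^{-2i\lambda_jx}.
\]
We have $|u_k|\le2/k$, and
$\bigl|\int_{-\ell}^\ell u_k\overline{u_{k'}}\bigr|\le4\cdot2^{-k}$ for
$k'<k$. Hence $q_k$ converges in $L^2_{\rm loc}$ to some $\tilde q$. By
\eqref{flip},
\[
\tilde h_L=h_L+\zeta,\qquad\tilde h_R=h_R-\zeta,\qquad
\zeta(z)=\sum_k\sum_{j\in J_k}\frac{w_j}{\lambda_j-z}.
\]
The function $\zeta$ is meromorphic in $\C$ and real on $\R$. So \eqref{refl}
and the essential spectrum are unchanged. The sum $h_L+h_R$ is also unchanged,
and no common pole is created in $G$. Thus $\tilde q\in\cR(E)$.

Finally, $y\Im\zeta(iy)\to\sum_k\sum_{J_k}w_j=\infty$. If $\tilde q$ were
bounded, both $h_R(iy)$ and $\tilde h_R(iy)$ would be $i+O(1/y)$, which is a
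contradiction.
\end{proof}

\subsection{The weighted Green potential}
We use Bohr's theorem on the argument \cite{JT}: if $\varphi$ is real and
continuous and $e^{i\varphi}$ is almost periodic, then $\varphi(x)-cx$ is
bounded for some $c\in\R$.

\begin{lemma}\label{l6}
If $S_0<\infty$ and every element of $\cR(E)$ is almost periodic, then
$\cP_1(E)<\infty$.
\end{lemma}

\begin{proof}
Choose $s_j\in I_j^\circ$ with $M(s_j)\ge\frac12\sup_{I_j^\circ}M$, and let
$\lambda_0$ be one of these points. By Lemma~\ref{l4}(a) it suffices to prove
\begin{equation}\label{goal}
\sum_{s_j\ne\lambda_0}\frac{M(s_j)}{|s_j-\lambda_0|}<\infty .
\end{equation}
Let $\mathcal C$ be the compact set of Lemma~\ref{l1}(c). It is invariant under
flips and under $q\mapsto q^*$. For $q\in\mathcal C$ let $\varphi_q$ solve
\eqref{pruf} with $\lambda=\lambda_0$ and $\varphi_q(0)=0$.

\emph{A uniform bound.} Since $\lambda_0$ is a pole of $h_L$ or $h_R$,
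$\varphi_q$ is the angle of a Weyl solution. By Lemma~\ref{l1}(b),
$e^{i\varphi_q(x)}$ is a continuous function of the translate $q(\cdot+x)$.
Hence it is almost periodic. By Bohr's theorem,
\[
\Delta(q)=\sup_{x,x'}|\varphi_q(x+x')-\varphi_q(x)-\varphi_q(x')|<\infty .
\]
The function $\Delta$ is lower semicontinuous on $\mathcal C$. By Baire's
theorem, $\Delta\le A<\infty$ on a nonempty open set $O\subset\mathcal C$. Let
$c_q$ be the mean slope of $\varphi_q$. From
$|\varphi_q(nx)-n\varphi_q(x)|\le nA$ we get
\begin{equation}\label{dev}
|\varphi_q(x)-c_qx|\le A\qquad(q\in O,\ x\in\R).
\end{equation}

\emph{The effect of one flip.} Let $\tilde q$ arise from $q\in\mathcal C$ by a
flip at $\lambda=s_j\neq\lambda_0$. Put
\[
\eta=\varphi_q-\tau(\cdot,\lambda),\qquad
\mu=\frac{p(\cdot,\lambda)}{\lambda-\lambda_0},\qquad
\delta=\varphi_{\tilde q}-\varphi_q .
\]
The matrix $\Lambda(0,\lambda_0)$ fixes $(1,1)^T$. By the computation that gave
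\eqref{flip}, $\Lambda(x,\lambda_0)$ replaces $\cot(\eta/2)$ by
$\cot(\eta/2)-\mu$. Therefore
\[
\delta=\int_0^\mu\frac{2\,dt}{1+(\cot(\eta/2)-t)^2}.
\]
Below, $c,C>0$ depend only on $E$ and $\lambda_0$. We have
$|\lambda-\lambda_0|\ge c$ and $|\mu|\le C$. So $\delta$ is bounded, has the
sign of $\lambda-\lambda_0$ or vanishes, and satisfies
$|\delta|\ge c|\mu|\sin^2(\eta/2)$.

By \eqref{pruf}, $|\eta'-2(\lambda_0-\lambda)|\le4S_0|\sin(\eta/2)|$. Let $I$ be
a unit interval, and let $\chi\ge0$ be a translate of a fixed smooth bump of
integral one, supported in $I$. The identity
$\int\chi\eta'\cos\eta=-\int\chi'\sin\eta$ gives
\[
2|\lambda-\lambda_0|\Bigl(1-2\int\chi\sin^2(\eta/2)\Bigr)
\le C\int_I|\sin(\eta/2)| .
\]
Hence $\int_I\sin^2(\eta/2)\ge c$. By \eqref{pb}, the values of $p$ on $I$ are
comparable, and so $\int_I|\delta|\ge c|\lambda-\lambda_0|^{-1}\int_Ip$. Now
apply Lemma~\ref{l3} to the Haar measure on the hull of $q$. The mean value of
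$p$ is at least $2M(\lambda)$, and therefore
\begin{equation}\label{mean}
\liminf_{L\to\infty}\frac1L\int_0^L|\delta|\,dx
\ge c\,\frac{M(\lambda)}{|\lambda-\lambda_0|}.
\end{equation}

\emph{Conclusion.} Fix $q\in O$ and suppose that \eqref{goal} fails. We have
$\Delta(q^*)=\Delta(q)$, so we may replace $q$ and $O$ by their reflections.
Thus we may assume that the series diverges over a family of poles of $h_R$
lying on one side of $\lambda_0$.

By \eqref{flip} and Lemma~\ref{l1}(a), the masses of these poles have sum at
most $2S_0$. The Weyl functions induce the topology of the compact set
$\mathcal C$. So there is $N$ such that flipping any finite subfamily $J$ with
indices above $N$ gives a potential $\tilde q\in O$. The difference
$\varphi_{\tilde q}-\varphi_q$ is a finite sum of bounded functions $\delta$ of
one sign. In particular $c_{\tilde q}=c_q$, and by \eqref{dev} the difference
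has modulus at most $2A$. Then \eqref{mean} gives
$c\sum_JM(s_j)/|s_j-\lambda_0|\le2A$ for every such $J$, a contradiction.
\end{proof}

\section{The phase map and the direct Cauchy theorem}

Throughout this section $S_0<\infty$ and $\cP_1(E)<\infty$. By
Lemma~\ref{l4}(b), $\Omega$ is a Dirichlet regular Widom domain. We use the
following facts about such domains \cite{SY,Hasumi}, \cite[Section~2]{BLY}.
None of them requires DCT.
\begin{enumerate}
\item[(W1)] The harmonic measure $\varpi$ at $\xi_*$ is mutually absolutely
continuous with Lebesgue measure on $E$. The function
\[
\Xi(z)=2\partial_zg(z,\xi_*)=\frac1{\xi_*-z}+\int_E\frac{d\varpi(s)}{z-s}
\]
satisfies $\Xi_\pm=\mp\pi i\,d\varpi/ds$ a.e.\ on $E$.
\item[(W2)] A Herglotz function that is meromorphic in $\Omega$, real on $G$,
and has at most one pole in each gap is an outer function times a quotient of
Blaschke products \cite[Theorem~D]{SY}.
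\item[(W3)] Smirnov functions have boundary values on both sides of $E$, which
correspond to the boundary values of their lifts. In particular the Smirnov
maximum principle holds, and $H(\xi_*)=\frac12\int(H_++H_-)\,d\varpi$ for
$H\in\cN_+(\Omega)$ with $H_\pm\in L^1(\varpi)$.
\end{enumerate}
By regularity and (W1), every open interval that meets $E$ does so in a set of
positive measure. Hence $\cR(E)=\cR_0(E)$, and this class is compact.

\subsection{Construction of the phase map}
A function $f$ on $\C\setminus\R$ has \emph{phase} $\theta\in\Theta$ if it
continues across the gaps from both sides and $f_+=e^{i\theta_j}f_-$ on
$I_j^\circ$. Such functions are branches of the multivalued functions on
$\Omega$ with single-valued modulus. Let $\cN(\theta)$ denote those of Smirnov
class.

For $\nu\in G$ define
\[
b_\nu(z)=\exp\Bigl(\frac i\pi\int_G\frac{g(s,\nu)}{s-z}\,ds\Bigr),\qquad
z\in\C_+,
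\]
and extend it by Schwarz reflection. Put $b_\nu=1$ if $\nu$ is a gap endpoint.
Then $|b_\nu|=e^{-g(\cdot,\nu)}$, so $b_\nu$ is the Blaschke factor with zero
$\nu$. Denote its phase by $\kappa(\nu)$. We have
$|\log b_\nu(z)|\le C_zv_\omega(\nu)$, with $C_z$ locally bounded in $\C_+$ and
$C_{iy}=1$ for $y\ge1$. As $\cP_1(E)<\infty$, the product
\[
d=(\Gamma/i)^{1/2}\prod_jb_{\nu_j}^{\epsilon_j/2}
\]
converges in $\C_+$ for every $q\in\cR(E)$, and $d(iy)\to1$. Extend $d$ by
Schwarz reflection.

By (W2), $\Gamma$ is an outer function times $\prod_jb_{\nu_j}$. So $|d|$ is
the modulus of an outer function times the Blaschke product over the poles of
$h_L$. Therefore $d$ has a phase, which we call $\cA(q)$. Set
\[
\bu=d\binom1{h_L},\qquad\bv=\frac\Gamma{id}\binom1{-h_R},\qquad W=(\bu,\bv).
\]
By (W2), the entries of $\bu$ lie in $\cN(\cA(q))$ and those of $\bv$ lie in
$\cN(-\cA(q))$. The definitions and \eqref{refl} give
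\begin{equation}\label{W}
\det W=-2i,\qquad W(iy)\to\begin{pmatrix}1&1\\i&-i\end{pmatrix},\qquad
\bv_+=\overline{\bu_+}=\bu_-,\quad\bv_-=-\bu_+\quad\text{on }E.
\end{equation}
On $E$, $\|\bu_\pm\|^2$ is the imaginary part of the Herglotz function
$\Gamma+2h_Lh_R/(h_L+h_R)$. Hence
\begin{equation}\label{L2}
\sup_{q\in\cR(E)}\int_E\frac{\|\bu_\pm\|^2+\|\bv_\pm\|^2}{1+s^2}\,ds<\infty .
\end{equation}
The same construction for $E_N$ defines a map $\cA_N$.

\begin{lemma}\label{l7}
\begin{enumerate}
\item[\rm(a)] The map $\cA$ is continuous, and so is $q\mapsto W(z)$ for
$z\notin\R$. If $q_n\in\cR(E_{N_n})$, $N_n\to\infty$, and $q_n\to q$, then
$\cA_{N_n}(q_n)\to\cA(q)$ in each coordinate.
\item[\rm(b)] $\cA(T_\lambda q)=\cA(q)+\kappa(\lambda)$ and
$\cA(q(\cdot+x))=\cA(q)+x\alpha$. Moreover, $\gamma=M$ for every invariant
measure.
\item[\rm(c)] The map $\cA$ is onto $\Theta$.
\end{enumerate}
\end{lemma}

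\begin{proof}
(a) We treat both kinds of sequences together; for the first kind read
$\Omega_{N_n}=\Omega$. For fixed $j$, Lemma~\ref{l1}(b) and Dini's theorem give
$g_{\Omega_{N_n}}(s,\nu_j(q_n))\to g(s,\nu_j(q))$ for a.e.\ $s\in G$. The
convergence holds in $L^1(G)$, because $g(s,\nu)\le C_j+\log^+(1/|s-\nu|)$ for
$\nu\in I_j$. The logarithm of the $j$th factor of $d$ is bounded by
$C_z\sup_{I_j^\circ}v_\omega$. So the functions $d$ converge in $\C_+$.

By the Widom condition and $\Gamma(\nu_j)=0$ for interior $\nu_j$, the bound
$|d|^2\le|\Gamma|\exp\sum_jg(\cdot,\nu_j)$ is locally uniform in $\Omega$.
Vitali's theorem gives convergence across each gap. Hence the phases
$d_+/\overline{d_+}$ converge.

(b) Let $\tilde q$ be $T_\lambda q$ or $q(\cdot+x)$. Let $Y(z)$ be
$\Lambda(0,z)$ or the transfer matrix from $0$ to $x$, written in real
coordinates. It is real for real $z$, has determinant one, and preserves the
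Weyl directions. Therefore
\begin{equation}\label{cov}
YW=\widetilde W\operatorname{diag}(\rho,\rho^{-1}),
\end{equation}
where $\rho(\bar z)=\overline{\rho(z)}$ and $\rho$ has phase
$\cA(q)-\cA(\tilde q)$. By \eqref{W}, $|\rho_\pm|=1$ on $E$.

In the first case $b_\lambda Y$ is bounded, so $b_\lambda\rho^{\pm1}$ are
Smirnov functions. By (W3), $|\log|\rho||\le g(\cdot,\lambda)$. Since
$\bu(\lambda)$ is not a right Weyl direction, $\rho$ has a pole at $\lambda$.
Thus $\log|\rho|-g(\cdot,\lambda)$ is harmonic in $\Omega$ and vanishes on the
boundary, so it is zero. As $\rho(iy)\to1$, we get $\rho=1/b_\lambda$.

In the second case $\|Y\|\le Ce^{|x|(M+S_0)}$, and the same argument gives
$|\log|\rho||\le|x|M$. From $\partial_x\log f_{L,1}=-iz+iqm_L$ we obtain
$\rho(iy)e^{-xy}\to1$. So $h=\log|\rho|-xM$ is harmonic in $\Omega$, satisfies
$|h|\le2|x|M$, and tends to zero along the imaginary axis. By the Poisson
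representation in the half-planes, $h$ is bounded. It vanishes on $E$, so
$h=0$. Thus $\rho=e^{-ix\Phi_1}$ in $\C_+$, which gives the formula for $\cA$.

For $z\in\C_+$, the norm $\|\bv(z)\|$ is bounded above and below on the compact
class $\cR(E)$. So \eqref{cov} shows that $\|f_R(x,z)\|$ is comparable to
$e^{-xM(z)}$. Hence $\gamma=M$.

(c) For fixed $s\in I_k^\circ$,
\[
\kappa_k(\lambda)\equiv\frac2\pi\operatorname{pv}\!\int_G
\frac{g(t,\lambda)}{t-s}\,dt\pmod{2\pi}.
\]
The right side is continuous in $\lambda\in I_j\setminus\{s\}$, vanishes at the
endpoints of $I_j$, and jumps by $\pm2\pi$ at $\lambda=s$. Thus $\kappa|_{I_j}$
is a loop in $\Theta$ whose $k$th coordinate has winding number
$\pm\delta_{jk}$. No nontrivial character of $\Theta$ is trivial on all these
loops. So $\kappa(G)$ generates a dense subgroup, and by compactness a dense
subsemigroup. The range of $\cA$ is closed, and by (b) it is invariant under
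addition of $\kappa(G)$. Hence it is $\Theta$.
\end{proof}

\subsection{Extremal potentials}
Let $\mathcal E$ be the space of meromorphic functions $H$ on $\Omega$ such that
$H_\pm\in L^1(E)$ and $PH\in\cN_+(\Omega)$ for some polynomial $P$ with zeros in
$\Omega$. Define
\[
\fd(H)=\frac1{2\pi i}\int_E(H_+-H_-)\,ds-\sum_\Omega\operatorname{Res}H .
\]
The function $-(z-\xi_*)^2\Xi$ is Herglotz. So $\Xi$ has no singular inner
factor, and its zeros are simple and real, at most one in each gap. Choose
points $e_j\in I_j^\circ$ that include all these zeros.

For fixed $P$, divide by the outer part of $\Xi$ and clear the poles with a
finite Blaschke product. This identifies the corresponding part of
$\mathcal E$ with a closed subspace of $H^1$ of the disk. So that part is closed
in $L^1(E)^2$, and $\fd$ and the point evaluations are continuous on it. In the
same way,
\[
\mathcal H(\theta)=\{f\in\cN(\theta):f_\pm\in L^2(E)\}
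\]
is a closed subspace of $L^2(E)^2$.

\begin{lemma}\label{l8}
If $H\in\mathcal E$ vanishes at all but finitely many $e_j$, then $\fd(H)=0$.
DCT holds if and only if $\fd=0$ on $\mathcal E$. For this it suffices that
$\fd$ vanish on the holomorphic elements of $\mathcal E$.
\end{lemma}

\begin{proof}
Write $H=\Xi(H_1+r)$, where $H_1\in\cN_+(\Omega)$ and $r$ is rational, has its
poles in $\Omega$, and vanishes at infinity. For $\Xi H_1$, both terms of $\fd$
equal $-H_1(\xi_*)$ by (W1) and (W3). For $\Xi r$, both equal $-\int r\,d\varpi$
by (W1). This proves the first assertion.

In particular $\fd(\Xi)=0$. Also $\fd$ vanishes on the rational elements of
$\mathcal E$ that are $O(z^{-2})$. Subtracting such functions and a multiple of
$\Xi$ makes any element of $\mathcal E$ holomorphic. Finally, the formula in DCT
says that $\fd$ vanishes on $H/((\cdot-z)(\cdot-\xi_*))$, and every holomorphic
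element of $\mathcal E$ has this form.
\end{proof}

\begin{definition}
A potential $q\in\cR(E)$ is \emph{extremal} if $\fd(f\bu)=0$, entrywise,
whenever $(1+|s|)f_\pm\in L^2(E)$ and $Pf\in\cN(-\cA(q))$ for some polynomial
$P$ without real zeros.
\end{definition}

Let $B_n=\prod_{j>n}b_{e_j}$. This product has phase
$\kappa^{(n)}=\sum_{j>n}\kappa(e_j)$. As $n\to\infty$ we have $B_n\to1$ and
$\kappa^{(n)}\to0$.

\begin{lemma}\label{l9}
\begin{enumerate}
\item[\rm(a)] Suppose that $q_n\to q$ in $\cR(E)$ and
$\cA(q_n)=\cA(q)-\kappa^{(n)}$ along some sequence $n\to\infty$. Then $q$ is
extremal.
\item[\rm(b)] Two extremal potentials with the same phase coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $f$ as in the definition. The entries of $H_n=B_nf\bu^{q_n}$ have
phase zero and lie in $\mathcal E$, with a fixed polynomial $P$. They vanish at
$e_j$ for $j>n$, so $\fd(H_n)=0$. By \eqref{L2}, the boundary values of $H_n$
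are the fixed $L^2$ function $(1+|s|)f_\pm$ times a bounded sequence in $L^2$.
So a subsequence converges weakly in $L^1$. Its limit is $f\bu^q$, because
$H_n\to f\bu^q$ pointwise off the real axis and the zeros of $P$. Hence
$\fd(f\bu^q)=0$.

(b) Let $W_1,W_2$ belong to the two potentials, and put $V=W_1W_2^{-1}$. Each
entry of $V$ is a combination of products of an entry of $\bu$ for one
potential and an entry of $\bv$ for the other. By \eqref{L2} and extremality,
\[
\fd\Bigl(\frac V{(\cdot-w)(\cdot-w')}\Bigr)=0
\]
for distinct nonreal $w,w'$. By \eqref{W}, $V_+=V_-$ on $E$. Therefore
$V(w)=V(w')$. Since $V(iy)\to I$, we get $W_1=W_2$. So the Weyl functions agree.
\end{proof}

\begin{lemma}\label{l10}
DCT holds if and only if $\cA$ is injective.
\end{lemma}

\begin{proof}
Under DCT every potential is extremal by Lemma~\ref{l8}. So $\cA$ is injective
by Lemma~\ref{l9}(b).

Conversely, if $\cA$ is injective, it is a homeomorphism onto $\Theta$. Applying
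Lemma~\ref{l9}(a) to $q_n=\cA^{-1}(\cA(q)-\kappa^{(n)})$ shows that every $q$ is
extremal. Now $\bu^{q^*}=\operatorname{sgn}(\Im z)J\bv^q$. So extremality of
$q^*$ gives $\fd(f\bv^q)=0$ for the analogous functions $f$ of phase $\cA(q)$.

Let $H\in\mathcal E$ be holomorphic and nonzero. Write $H=f_1f_2$, where $f_1$
is outer with $|f_1|^2=|H|$ on the boundary. Then $f_1\in\mathcal H(\theta)$ and
$f_2\in\mathcal H(-\theta)$ for some $\theta$. Take $q=\cA^{-1}\theta$, and for
nonreal $w$ put
\[
k_w(z)=\frac{\det(\bu(z),\bu(w))}{z-w}\in\mathcal H(\theta).
\]
By \eqref{W} and the property of $\bv$ just obtained, every
$f\in\mathcal H(\theta)$ satisfies
\[
\langle f,k_w\rangle
=\int_E\frac{f_+\det(\bv_+,\bu(\bar w))-f_-\det(\bv_-,\bu(\bar w))}{s-\bar w}\,ds
=-4\pi f(\bar w).
\]
So the $k_w$ span a dense subspace of $\mathcal H(\theta)$. Extremality of $q$,
applied to $f_2/(z-w)$, gives $\fd(f_2k_w)=0$. By density $\fd(f_2f_1)=0$, and
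Lemma~\ref{l8} gives DCT.
\end{proof}

\subsection{Almost periodic potentials with equal phases}

\begin{lemma}\label{l11}
Two almost periodic elements of $\cR(E)$ with the same phase coincide.
\end{lemma}

\begin{proof}
Let $X$ be the closure of the joint translation orbit of the two potentials.
Let $\mathbb E$ refer to its Haar measure, which has full support. By
Lemma~\ref{l7}, $\cA(q_1)=\cA(q_2)$ for every pair $(q_1,q_2)\in X$.

Fix $N$. For $n\ge N$ and $i=1,2$ put
\[
q_i^{[n]}=T_{e_n}\cdots T_{e_{N+1}}q_i,
\]
omitting indices outside $\cJ$. Then
$\cA(q_i^{[n]})=\cA(q_i)+\kappa^{(N)}-\kappa^{(n)}$. For each pair, choose a
subsequence along which both $q_1^{[n]}$ and $q_2^{[n]}$ converge. By
Lemma~\ref{l9}, the two limits are extremal and hence equal.

Let $z=iy$ with $y$ large in terms of $S_0$. By the form of $\Lambda$,
$T_\lambda$ changes $m_L(z)$ by at most $Cp(0,\lambda)/|z-\lambda|$. Telescoping
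along both chains gives, at every point of $X$,
\[
|m_L^{q_1}(z)-m_L^{q_2}(z)|\le C\sum_{i=1,2}\sum_{n>N}
\frac{p^{\,q_i^{[n-1]}}(0,e_n)}{|z-e_n|}.
\]
Each $T_\lambda$ is continuous and commutes with translations. So the law of
$q_i^{[n-1]}$ is translation invariant. By Lemmas~\ref{l3} and~\ref{l7}(b), the
$n$th numerator has expectation $2M(e_n)$. Consequently
\[
\mathbb E\,|m_L^{q_1}(z)-m_L^{q_2}(z)|\le C\sum_{n>N}\frac{M(e_n)}{1+|e_n|}.
\]
By Lemma~\ref{l4}(a) the right side tends to zero as $N\to\infty$. Hence
$m_L^{q_1}(iy)=m_L^{q_2}(iy)$ on all of $X$, for all large $y$. By \eqref{asy},
$q_1(0)=q_2(0)$ on $X$, and $X$ contains every translate of the original pair.
\end{proof}

\section{The flows}

\subsection{Uniqueness of bounded solutions}

\begin{lemma}\label{l12}
Two bounded weak solutions of \eqref{nls} on $[-T,T]\times\R$ with the same
initial value coincide.
\end{lemma}

\begin{proof}
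Constants may depend on $T$ and on the bounds for the solutions. We have
$V_2=A-\frac12Q_x$, where $A=zU-\frac i2|q|^2J$.

\emph{A joint fundamental solution.} For a bounded weak solution $q$ we
construct $\Psi(t,x,z)$, entire in $z$, with $\det\Psi=1$, $\Psi(0,0,z)=I$,
$\Psi_x=U\Psi$ for every $t$, and
\begin{equation}\label{weak}
\frac d{dt}\int\chi\Psi\,dx=\int\bigl(\chi A\Psi+\tfrac12Q(\chi\Psi)_x\bigr)dx
\qquad(\chi\in C_c^\infty(\R)).
\end{equation}
Mollify $q$ in $x$, and let $U^\varepsilon,V^\varepsilon$ be the resulting
matrices $U,V_2$. The curvature
$K^\varepsilon=U^\varepsilon_t-V^\varepsilon_x+[U^\varepsilon,V^\varepsilon]$ is
off-diagonal. Its entries are $(|q|^2q)_\varepsilon-|q_\varepsilon|^2q_\varepsilon$
and the conjugate. So it is uniformly bounded and tends to zero in
$L^1_{\rm loc}$.

Define $\Psi^\varepsilon$ by solving the $t$-equation on $x=0$ and then the
$x$-equation. The error $Z=\Psi_t^\varepsilon-V^\varepsilon\Psi^\varepsilon$
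satisfies
\[
Z_x=U^\varepsilon Z+K^\varepsilon\Psi^\varepsilon,\qquad Z(t,0)=0,
\]
and \eqref{weak} holds for $\Psi^\varepsilon$ with the extra term $\int\chi Z$.

Let $|z|\le R$ with $R\ge1$. Take $\chi\ge0$ of integral one, supported in
$|x|\le c/R$, with $\|\chi'\|_1\le CR$. For small $c$, the spatial transfer
matrices on this support are within $1/2$ of $I$. So $\|\Psi^\varepsilon\|$ is
comparable there to $\|\int\chi\Psi^\varepsilon\|$, and
\[
\Bigl\|\frac d{dt}\int\chi\Psi^\varepsilon\Bigr\|
\le CR^2\Bigl\|\int\chi\Psi^\varepsilon\Bigr\| .
\]
By the theorems of Gronwall, Arzel\`a--Ascoli, and Montel, these averages
converge along a subsequence, for every integer $R$. The spatial transfer
matrices converge for each $t$. Hence $\Psi^\varepsilon$ converges pointwise and
locally boundedly, $Z\to0$ in $L^1_{\rm loc}$, and the limit $\Psi$ has the
stated properties.

The same Gronwall argument, centered at an arbitrary $x$, applies to any vector
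solution $\psi=\Psi c$. It gives
\begin{equation}\label{gr}
\|\psi(t,x)\|\le Ce^{C(1+|z|)^2}\|\psi(0,x)\|
\end{equation}
uniformly in $x$. In particular, a Weyl solution at $t=0$ remains one.

\emph{Asymptotics on rays.} Let $z\to\infty$ on a ray in $\C_+$, and let $\psi$
be a left Weyl solution. Then $\psi_2=O(1/|z|)\psi_1$, and so
\[
(e^{izx}\psi_1)_x=O(1/|z|)\,e^{izx}\psi_1,\qquad
(e^{izx}\psi_2)_x=O(1)\,e^{izx}\psi_1 .
\]
Use \eqref{weak} with the test function $\chi e^{izx}$, where $\chi$ is a fixed
bump at a given point. The first component shows that
$a(t)=\int\chi e^{izx}\psi_1\,dx$ satisfies $a'=(-iz^2+O(1))a$. Hence
$|\psi_1(t,x)|$ is comparable to $|e^{-iz^2t}\psi_1(0,x)|$. In the same way, for
a right Weyl solution $|\psi_2(t,x)|$ is comparable to
$|e^{iz^2t}\psi_2(0,x)|$.

\emph{Comparison.} Let $q_1,q_2$ be the two solutions and put
$Y=\Psi_1\Psi_2^{-1}$. Since $\Psi_1=\Psi_2$ at $t=0$, the matrix $Y$ maps the
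Weyl solutions for $q_2$ to those for $q_1$. By the preceding step,
\[
Y=\bigl(I+O(1/|z|)\bigr)\operatorname{diag}\bigl(O(1),O(1)\bigr)
\bigl(I+O(1/|z|)\bigr)
\]
on every ray in $\C_+$. The symmetry $(f_1,f_2,z)\mapsto(\bar f_2,\bar f_1,\bar z)$
gives the same on rays in $\C_-$. By \eqref{gr}, $Y$ is entire of order at most
two. The Phragm\'en--Lindel\"of principle in sectors of opening less than
$\pi/2$ shows that $Y$ is bounded. So $Y$ is independent of $z$, and it is
diagonal.

Now $Y_x=U_1Y-YU_2$ splits into $Y_x=0$ and $Q_1=YQ_2Y^{-1}$. Hence also
$A_1=YA_2Y^{-1}$. Put $\mathsf a_i=\int\chi\Psi_i$. Then
$\mathsf a_1=Y\mathsf a_2$, and \eqref{weak} gives $\mathsf a_1'=Y\mathsf a_2'$.
If $\chi$ is a narrow bump, $\mathsf a_2$ is invertible. Thus $Y$ is Lipschitz
in $t$ with $Y'=0$. So $Y=I$ and $q_1=q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
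By Lemmas~\ref{l7} and~\ref{l10}, $\cA$ is a homeomorphism and
$(\cA^{-1}\theta)(x)=F(\theta+x\alpha)$. Condition \eqref{mom} holds for $m=2$
because $M\le S_0$ on $G$.

We first show that the $r$th flow on $\cR(E_N)$ satisfies
\begin{equation}\label{lin}
\cA_N(q(t))=\cA_N(q(0))+t\beta_N^{(r)} .
\end{equation}
Define $\rho$ by \eqref{cov}, with $Y$ the transfer matrix of $f_t=V_rf$ at
$x=0$. Near infinity, the series $\mathsf R$ converges and fixes $(1,m_L)^T$,
and $V_r=-iz^r\mathsf R+O(1/z)$. Therefore $\rho=e^{-itz^r}(1+o(1))$ as
$z\to\infty$ in the closed upper half-plane.

The function $\log|\rho|-t\Im\Phi_{r,N}$, extended evenly, is harmonic in
$\Omega_N$. It vanishes in the interior of $E_N$ and at infinity, and it grows
at most logarithmically at the finitely many endpoints. By the
Phragm\'en--Lindel\"of principle it is zero. Hence $\rho=e^{-it\Phi_{r,N}}$,
which proves \eqref{lin}.

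Let $q_0\in\cR(E)$ and $\theta=\cA(q_0)$. By Lemma~\ref{l7}(c) for $E_N$, there
is a finite-gap solution $q_N(\mathbf t,x)$ of the flows $2,\dots,m$ whose
initial phases are $\theta_j$, $j\le N$. Let $\mathbf t_N\to\mathbf t$. By
\eqref{lin}, \eqref{freq}, and Lemma~\ref{l7}(a), every limit point of
$q_N(\mathbf t_N,\cdot)$ in the compact set $\mathcal B$ lies in $\cR(E)$ and has
phase $\theta+\sum_rt_r\beta^{(r)}$. Since $\cA$ is injective, $q_N\to q$ locally
uniformly in $(\mathbf t,x)$. A continuous function on $\Theta$ is a uniform
limit of trigonometric polynomials, so $q$ is almost periodic. This proves (a).

Suppose that $S_k<\infty$ and $m\le2k+2$. Lemma~\ref{l4}(c) gives \eqref{mom}.
By Lemma~\ref{l1}(d), for $n\le k$ the derivative $\partial_x^nq_N$ converges
locally uniformly to
\[
(P_n\circ\cA^{-1})\Bigl(\theta+x\alpha+\sum_rt_r\beta^{(r)}\Bigr).
\]
So this almost periodic function is $\partial_x^nq$. For $r\le m$ the map
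$\mathcal X_r$ is continuous from $C^k(\R)$ to distributions, and we may pass to
the limit in $\partial_{t_r}q_N=\mathcal X_r(q_N)$. Finally, a mixed derivative
of $q_N$ of weighted order at most $k$ is a universal polynomial in
$\partial_x^nq_N$, $n\le k$, and their conjugates. It therefore converges
locally uniformly to an almost periodic function. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}[Proof of Theorem \ref{t1}]
Theorem~\ref{t2}(b) with $k=0$ and $m=2$ shows that (iii) implies (ii).
Restriction to $t=0$ shows that (ii) implies (i).

Assume (i). Almost periodic functions are bounded, so $S_0<\infty$ by
Lemma~\ref{l5}. Lemma~\ref{l6} gives $\cP_1(E)<\infty$. By Lemma~\ref{l4}(b),
$\Omega$ is a Dirichlet regular Widom domain. By Lemma~\ref{l11} the map $\cA$
is injective, and Lemma~\ref{l10} gives DCT. Thus (iii) holds. The uniqueness
assertion is Lemma~\ref{l12}.
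\end{proof}

\end{document}
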